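# Calibrating sparse recovery beyond the restricted isometry barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basis pursuit recovers every $s$-sparse vector when the restricted isometry constant satisfies $\delta_{2s}<1/\sqrt2$. This constant is sharp for basis pursuit and for its usual reweighted versions, whereas exhaustive search needs only $\delta_{2s}<1$. Whether some polynomial-time method can pass $1/\sqrt2$ has remained open. We show that one can. The procedure repeatedly releases the large coordinates of a pilot estimator from the $L_1$ penalty and calibrates the result. This yields a short list of sparse candidates, from which one is chosen by its residual. Recovery is exact without noise, and stable with noise, whenever $\delta_{2s}\le0.72$. For orders $ts$ with $4/3<t\le3/2$, the procedure reaches the threshold $t/(4-t)$, which no method of any running time can exceed. For every $t>4/3$, it strictly improves the sharp basis pursuit threshold $\sqrt{1-1/t}$. A reduction from negatively spiked sparse PCA gives evidence that $0.72$ cannot be raised beyond $0.7446$.

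## 1. Introduction

A basic problem of high-dimensional statistics and compressed sensing is to recover a vector $\beta^*\in\mathbb R^p$ with at most $s$ nonzero entries from
$$y=X\beta^*+e, \tag{1.1}$$
where $X$ is an $n\times p$ matrix and $e$ is noise. The standard condition on $X$ is the restricted isometry property of Candès and Tao (2005). Its constant $\delta_k$ is the smallest $\delta$ such that $(1-\delta)\|v\|^2\le\|Xv\|^2\le(1+\delta)\|v\|^2$ for all $k$-sparse $v$.

Much work has gone into finding how large this constant may be. Candès (2008) proved that basis pursuit, that is, $L_1$ minimization, succeeds when $\delta_{2s}<\sqrt2-1$. The bound was raised to $0.4531$ by Foucart and Lai (2009) and to $0.6246$ by Andersson and Strömberg (2014). Cai and Zhang (2014) reached $1/\sqrt2$. More generally, they showed that $\delta_{ts}<\sqrt{1-1/t}$ is the sharp condition for basis pursuit when $t\ge4/3$. For $t<4/3$ the sharp condition is $\delta_{ts}<t/(4-t)$ [Zhang and Li (2018)], and it is necessary for every method.

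For $t>4/3$ a gap opens between basis pursuit and exhaustive search. Global minimizers of nonconvex penalties tolerate larger constants [Sun (2012)], but no efficient way to compute them is known. To our knowledge, no polynomial-time method has been shown to recover all sparse vectors beyond the Cai–Zhang bound. There are two difficulties.

First, reweighting alone does not help. Reweighted $L_1$ minimization [Candès, Wakin and Boyd (2008)] has provable gains for Gaussian matrices and suitably distributed amplitudes [Khajehnejad et al. (2015)]. However, Davies and Gribonval (2009) showed that it can fail with $\delta_{2s}$ arbitrarily close to $1/\sqrt2$.

Second, a pilot estimator may not distinguish the true variables from the decoys at all. Let the support $S$ lie in a set of $s/\pi$ coordinates, with $\pi\approx1-1/\sqrt2$. Put $h=1_S-\pi\mathbf 1$ on that set, and take $X^TX$ proportional to $I-hh^T/\|h\|^2$. After scaling, $\delta_{2s}\approx1/\sqrt2$. The signal $1_S$ and the constant vector $\pi\mathbf 1$ have the same measurements and the same $L_1$ norm.

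Our starting point is the calibration idea of Wang, Kim and Li (2013). They use a convex pilot to decide which coefficients go unpenalized in a second convex problem. They ask only that the resulting path contain the right estimator, and then identify it with a residual-based criterion. We keep this design and add a step that addresses the second difficulty. In the example above, $h$ is an eigenvector and can be found. To hide it, the matrix would need many other directions that behave like $h$, and we prove that these would raise the isometry constant. We obtain polynomial-time stable recovery of all $s$-sparse vectors in three cases:

- $\delta_{2s}\le0.72$;
- $\delta_{ts}<t/(4-t)$ for $4/3<t\le3/2$, which is optimal among all methods (at $t=3/2$, this replaces $1/\sqrt3$ by $3/5$);
- $\delta_{ts}\le\delta_*(t)$ for every $t>4/3$, with some $\delta_*(t)>\sqrt{1-1/t}$.

Several tools are borrowed. Averaging the isometry inequalities over sparse approximations is the method of Cai and Zhang (2014). Correcting a predictor until it passes a family of tests follows Frieze and Kannan (1999) and Trevisan, Tulsiani and Vadhan (2009). The alternative between few and many large eigenvalues is familiar from Arora, Barak and Steurer (2015), and Gaussian sign rounding from Nesterov (1998).

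We also prove an auxiliary result limiting further progress. A stable method that worked above $\delta_{2s}=0.7446$ would solve a sparse PCA problem believed to be hard. The exact polynomial-time threshold at order $2s$ is not determined here.

Section 2 describes the procedure and Section 3 states its properties. Section 4 verifies the numerical condition behind the constants. Section 5 gives the auxiliary result, and Section 6 contains the proofs.

## 2. Calibrated sparse recovery

### 2.1. Notation and setup

Let $S$ be the support of $\beta^*$, with $|S|\le s$, and let $d_*=\min_{j\in S}|\beta_j^*|$. We write $\|\cdot\|$ for the Euclidean norm and $u\circ v$ for the entrywise product. The largest Euclidean norm of $s$ entries of $v$ is denoted by $\|v\|_{[s]}$. Noise is measured by
$$\nu=\|X^Te\|_{[s]}.$$
The procedure does not know $\nu$. It is given $s$, an order $k$, and a bound $\delta\in[\delta_k,1)$. Put
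$$M=I-\frac{X^TX}{1+\delta},\qquad \gamma_k=\frac{2\delta}{1+\delta},$$
so that
$$0\le v^TMv\le\gamma_k\|v\|^2\quad\text{for all $k$-sparse }v. \tag{2.1}$$
Let $M^\circ$ be $M$ with its diagonal set to zero.

As usual, we count eigendecompositions and second-order cone or semidefinite programs of polynomial size as polynomial-time operations.

### 2.2. The calibration step

A *state* is a pair $(a,w)\in\mathbb R^p\times[0,1]^p$, where $a$ is a pilot for $\beta^*$ and $w$ is a pilot for $1_S$. The step uses two small constants $\varepsilon,\eta$ and a Lipschitz function $\psi$ on $[0,1]$, all fixed in Section 3. Split the coordinates into
$$I_0=\{j:|a_j|\le\varepsilon\},\qquad I_1=\{j:\varepsilon<|a_j|\le1/\varepsilon\},\qquad I_2=\{j:|a_j|>1/\varepsilon\}.$$
The *successors* of $(a,w)$ are of two kinds.

**1. Releasing the large coordinates.** For each $\rho\in\{0,\eta s,2\eta s,\dots\}$ with $\rho\le3s$, solve, if feasible,
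$$z=\arg\min\big\{\|z-a\|:\ \|X^T(y-Xz)\|_{[s]}\le\eta\sqrt s,\ \ \|z_{I_0}\|_1\le\rho\big\}. \tag{2.2}$$
Then $(z,w)$ is a successor. As in the second step of Wang, Kim and Li (2013), coordinates with a large pilot value carry no $L_1$ penalty.

**2. Calibrating the released coordinates.** Divide $I_1$ into *cells* according to the value of $(\lfloor a_j/\eta\rfloor,\lfloor w_j/\eta\rfloor,\lfloor M_{jj}/\eta\rfloor)$. For $j\in I_1$, put
$$q_j=a_j\psi(w_j),\qquad\tilde\sigma_j=|q_j|\sqrt{w_j(1-w_j)}.$$
Let $\Gamma$ maximize
$$\langle M^\circ,\Gamma\rangle-\frac1{2\eta}\sum_{j\in I_1}(\Gamma_{jj}-\tilde\sigma_j^2)^2-\frac1{2\eta s}\|\Gamma\|_F^2 \tag{2.3}$$
over positive semidefinite matrices indexed by $I_1$, and put $d_j=\Gamma_{jj}-\tilde\sigma_j^2$. Let $V\subset\mathbb R^{I_1}$ be spanned by:

- the indicators of the cells;
- the vector $d\circ q\circ q\circ(\mathbf 1-2w)$;
- the vectors $q\circ\xi$, where $\xi$ runs over the $\lceil\eta^{-3}\rceil$ leading eigenvectors of $\Gamma$ (all of them if there are fewer).

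The dimension of $V$ is at most a constant $L=L(\varepsilon,\eta)$. Put $\zeta=\eta\sqrt{s/L}$. For each $\phi$ in an orthonormal basis of $V$, the states $(a\pm\zeta\phi,w)$ and $(a,w\pm\zeta\phi)$ are successors, with $w\pm\zeta\phi$ clipped to $[0,1]^p$.

### 2.3. The candidate list and the final estimator

Given a center $a$ and a radius $r$, define $\mathcal L(a,r)$ as follows. Multiply $y$ and $a$ by $\sqrt s/r$. Starting from $(a,0)$, generate successors recursively to depth $\lceil2L/\eta^2\rceil$. Collect the first components of all states met, and undo the scaling. The size of this list is bounded by a constant.

Put
$$\kappa=1-\gamma_k\max(1,2s/k),\qquad \ell=\lceil\log_2(40/\kappa)\rceil.$$
Start with $\hat\beta^{(0)}=0$ and $r_0=2\|X^Ty\|_{[s]}/\kappa$; if $r_0=0$, return $0$. For $i=0,\dots,J-1$, let $r_i=2^{-i}r_0$ and proceed as follows.

1. Form $\mathcal L(\hat\beta^{(i)},r_i)$. Apply $\mathcal L(\cdot,r_i/2)$ to each of its members, and continue in this way for $\ell$ levels in all.
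2. For each resulting vector, fit least squares on its $s$ largest coordinates.
3. Among these fits and $\hat\beta^{(i)}$, let $\hat\beta^{(i+1)}$ have the smallest residual sum of squares.

The output is $\hat\beta=\hat\beta^{(J)}$. Step 3 is the high-dimensional BIC of Wang, Kim and Li (2013) with the model size held fixed. When $s$ is below the constant $1/\eta$, we use exhaustive least squares instead.

## 3. Theoretical properties

The theory has two parts. We first show that the list contains an improved pilot, and then that the residual identifies one. The conditions involve numbers $t>1$ and $\gamma\in(0,1)$, and we write $\tau=t-1$.

**(A1)** We have $k\ge\max(s,2)$ and $\lambda\gamma_k\le\gamma$, where $\lambda=\max(1,ts/k)$.

**(A2)** We have $\kappa>0$.

**(A3)** There are a number $c\in(0,\sqrt{1-\gamma})$ and Lipschitz functions $\theta:[0,1/t]\to(0,1]$ and $\omega:[0,1/t]\to[0,1]$, with $\omega=0$ near both endpoints, such that for all $\pi\in[0,1/t]$,
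$$F_0:=N-\gamma W_1>0,\qquad F_1:=(1-\gamma)N-\gamma(W_2+W_3)>0, \tag{3.1}$$
$$\omega\sqrt{8\pi(1-\pi)/5}\le\theta\min\{\pi,(1-t\pi)/\tau\}. \tag{3.2}$$
Here $\theta=\theta(\pi)$, $\omega=\omega(\pi)$, the ratio $\omega^2/\pi$ is read as $0$ at $\pi=0$, and
$$\begin{aligned}
N&=(1-\pi)(1-c^2+2c\omega), &\qquad W_1&=(1-\theta\pi)^2+\frac{\theta^2(1-\pi)^2}{\tau}+\omega^2\pi(1-\pi),\\
W_2&=\frac{(1-\theta)^2}{t}+\frac{3\omega^2(1-\pi)^2}{5t\pi}, & W_3&=\frac t\tau(\omega-c)^2(1-\pi)^2 .
\end{aligned}$$

The procedure uses $\psi(\pi)=\omega(\pi)/\pi$, extended by zero to $[0,1]$.

**Remark 1.** Condition (A1) is the isometry assumption, and (A2) makes $s$-sparse vectors identifiable. Condition (A3) concerns the pair $(t,\gamma)$ only. The variable $\pi$ stands for the proportion of true variables in a cell. With $c=\omega=0$, inequalities (3.1) can be met at all smaller $\gamma$ but not at the Cai–Zhang threshold. The gain comes from the term $2c\omega$.

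### 3.1. Property of the candidate list

Define $D(a,w)=\|\beta^*-a\|^2+\|1_S-w\|^2$.

**Lemma 3.1.** *Assume (A1) and (A3). There are $\varepsilon,\eta\in(0,1)$, depending only on the quantities in (A3), with the following property. Suppose that $s\ge1/\eta$, $\nu\le\eta\sqrt s$, $D(a,w)\le2s$ and $\|\beta^*-a\|>\sqrt s/2$. Then some successor $(a',w')$ satisfies*
$$D(a',w')\le D(a,w)-\eta^2s/L.$$
*Consequently, if $s\ge1/\eta$, $\|\beta^*-a\|\le r$ and $\nu\le\eta r$, then $\mathcal L(a,r)$ contains a point within $r/2$ of $\beta^*$.*

### 3.2. Property of the selected estimator

**Theorem 3.2.** *Assume (A1)–(A3). The estimator $\hat\beta$ is computed in time polynomial in $n$, $p$, $J$ and $1/\kappa$. There is a constant $C$, depending only on the quantities in (A3), for which the following hold.*

1. *For every $s$-sparse $\beta^*$ and every $e$,*
$$\|\hat\beta-\beta^*\|\le C\kappa^{-2}\big(\nu+2^{-J}\|\beta^*\|\big). \tag{3.3}$$
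2. *Suppose the right side of (3.3) is less than $d_*$. If $e=0$, then $\hat\beta=\beta^*$. If $|S|=s$, then $\hat\beta$ is the oracle estimator, that is, the least squares fit on $S$.*

**Remark 2.** We have $\nu\le\sqrt2\|e\|$ and $\nu\le\sqrt s\|X^Te\|_\infty$, so (3.3) covers both usual noise models. For noiseless rational data, $\beta^*$ solves a nonsingular rational subsystem. Hence a value of $J$ polynomial in the input length gives exact recovery. The constants in the running time are very large, and we make no claim of practical efficiency.

### 3.3. Relaxing the restricted isometry condition

**Corollary 3.3.** *If $\delta_{2s}\le0.72$, then every $s$-sparse vector is recovered in polynomial time, with the guarantees of Theorem 3.2 and absolute constants.*

**Corollary 3.4.** *Let $k=ts$ be an integer with $4/3<t\le3/2$, and let $\alpha>0$. If*
$$\delta_k\le\frac t{4-t}-\alpha,$$
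*then the guarantees of Theorem 3.2 hold with $\kappa\ge\alpha/2$. Conversely, there are matrices with $\delta_k=t/(4-t)$ for which no method recovers all $s$-sparse vectors.*

**Corollary 3.5.** *For every $t>4/3$ there is $\delta_*(t)>\sqrt{1-1/t}$ such that, if $\delta_{\lceil ts\rceil}\le\delta_*(t)$, the guarantees of Theorem 3.2 hold with constants depending only on $t$.*

**Remark 3.** Together with Zhang and Li (2018), Corollary 3.4 determines the polynomial-time threshold for all $t\le3/2$. In this range it equals the information-theoretic threshold. Corollary 3.5 shows that basis pursuit is not the best polynomial-time method, in this sense, at any $t>4/3$.

## 4. Numerical verification

**Lemma 4.1.** *Condition (A3) holds for $(t,\gamma)=(2,36/43)$ and for $(t,\gamma)=(3/2,3/4)$.*

*Proof.* We first take $\theta$ and $\omega$ constant on each interval of Table 1. The last two columns give $10^4F_0$ and $10^4F_1$ at the left and right endpoints, rounded down. Each entry is obtained by substituting rational numbers in (3.1).

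**Table 1.** Parameters for condition (A3).

| $(t,\gamma,c)$ | Interval for $\pi$ | $\theta$ | $\omega$ | $10^4F_0$ | $10^4F_1$ |
|---|---|---|---|---|---|
| $(2,\ 36/43,\ 0.1)$ | $[0,\ 0.04]$ | 0.425 | 0 | 15, 20 | 60, 8 |
| | $[0.04,\ 0.16]$ | 0.445 | 0.06 | 13, 20 | 43, 21 |
| | $[0.16,\ 0.24]$ | 0.49 | 0.15 | 13, 37 | 27, 12 |
| | $[0.24,\ 0.35]$ | 0.52 | 0.16 | 7, 35 | 110, 13 |
| | $[0.35,\ 0.40]$ | 0.64 | 0.10 | 55, 171 | 495, 421 |
| | $[0.40,\ 1/2]$ | 0.8 | 0 | 139, 596 | 739, 596 |
| $(3/2,\ 3/4,\ 0.15)$ | $[0,\ 0.03]$ | 0.387 | 0 | 28, 41 | 58, 15 |
| | $[0.03,\ 0.20]$ | 0.40 | 0.05 | 47, 53 | 159, 17 |
| | $[0.20,\ 0.34]$ | 0.44 | 0.17 | 96, 50 | 205, 14 |
| | $[0.34,\ 0.45]$ | 0.51 | 0.26 | 28, 47 | 162, 32 |
| | $[0.45,\ 0.55]$ | 0.62 | 0.24 | 22, 191 | 549, 358 |
| | $[0.55,\ 2/3]$ | 0.8 | 0 | 102, 558 | 797, 558 |

For fixed $\theta>\omega$, the function $N$ is affine in $\pi$ and $W_1,W_2,W_3$ are convex. Thus $F_0$ and $F_1$ are concave, and positivity at the endpoints gives (3.1) on the whole interval.

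The ratios of $\sqrt{\pi(1-\pi)}$ to $\pi$ and to $1-t\pi$ are monotone on $(0,1/t)$. So (3.2) also needs checking only at the endpoints. There its left side is at most $0.98$ times its right side.

At each interior breakpoint, both adjacent pairs $(\theta,\omega)$ satisfy (3.1) and (3.2) strictly. For fixed $\pi$, the pairs satisfying these conditions form a convex set. Linear interpolation on a short interval around each breakpoint therefore gives the required Lipschitz functions. ∎

## 5. Revisiting the gap at order $2s$

We now ask how much room is left above $0.72$. In negatively spiked sparse PCA, one observes $n$ independent vectors from $N(0,I_p-\vartheta vv^T)$ and must estimate $v$. Here $0<\vartheta<1$ and $v=1_S/\sqrt s$ with $|S|=s$. For problems of this type, polynomial-time methods are conjectured to need about $s^2$ observations when $p$ is large. See Brennan and Bresler (2020) and Kelner et al. (2024); the latter also connects such problems to sparse regression.

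**Theorem 5.1.** *Let $\delta>(7+4\sqrt2)/17=0.7445\ldots$. Suppose that a method satisfies $\|\hat\beta-\beta^*\|\le C\|e\|$ for all $s$-sparse $\beta^*$ and all $e$ whenever $\delta_{2s}\le\delta$. Then there are $\vartheta\in(0,1)$ and $C',c'>0$, depending only on $\delta$ and $C$, such that the following holds. If $p\ge2s$ and $n\ge C's\log(3p/s)$, one call to the method estimates $v$ to within $1/4$, with probability $1-O(\exp(-c'n))$.*

If that problem has no polynomial-time solution, the threshold for stable recovery at order $2s$ lies between $0.72$ and $0.7446$. The lower end is unconditional.

## 6. Proofs

We begin with two consequences of (2.1). The first uses dependent rounding, as in Srinivasan (2001).

**Lemma 6.1.** *If $k\ge2$ and $v$ is $K$-sparse with $K\ge k$, then*
$$-\gamma_k(K/k-1)\|v\|^2\le v^TMv\le\gamma_k(K/k)\|v\|^2.$$

*Proof.* Start with weights $x_j=k/K$ on $K$ coordinates containing the support of $v$. Their sum is an integer, so if one weight is fractional then at least two are. Add a mean-zero random amount to one of the two and subtract it from the other, so that both stay in $[0,1]$ and one becomes integral. Repeat until all weights are integral.

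The vector $U=(K/k)\,x\circ v$ is a martingale started at $v$, with $2$-sparse increments. By (2.1), $E\,U^TMU$ never decreases. At the end, $U$ is $k$-sparse and $E\|U\|^2=(K/k)\|v\|^2$. This gives the upper bound. The same argument for $\gamma_kI-M$ gives the lower bound. ∎

Under (A1), put $m_j=\lambda M_{jj}$, so that $M_{jj}\le m_j\le\gamma$.

**Lemma 6.2.** *Assume (A1). Let $P\in[0,1]^p$, and let $v_j=0$ whenever $P_j=0$. With $0/0=0$, put*
$$\Delta=\frac ts\Big\{(\|P\|_1-ts)_++1+\sqrt{\|P\|_1}\Big\}.$$
*Then*
$$-\sum_j(m_j+\Delta)\frac{v_j^2}{P_j}\le v^TM^\circ v\le\sum_j(\gamma-m_j+\Delta)\frac{v_j^2}{P_j}.$$

*Proof.* Let $B_j$ be independent Bernoulli$(P_j/\lambda)$ variables, $K=\sum_jB_j$ and $U_j=\lambda B_jv_j/P_j$. Then
$$E\,U^TMU=v^TM^\circ v+\sum_jm_j\frac{v_j^2}{P_j},\qquad E\|U\|^2=\lambda\sum_j\frac{v_j^2}{P_j}.$$
By (2.1) and Lemma 6.1, $U^TMU$ lies between $-(K/k-1)_+\|U\|^2$ and $\{\gamma_k+(K/k-1)_+\}\|U\|^2$. Given $B_j=1$, the variable $K$ has mean at most $1+\|P\|_1/\lambda$ and variance at most $\|P\|_1$. Since $k\ge ts/\lambda$ and $\lambda\le t$, the conditional mean of $\lambda(K/k-1)_+$ is at most $\Delta$. Taking expectations proves the lemma. ∎

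### Proof of Lemma 3.1

The last assertion follows from the first. After scaling, $D(a,0)\le2s$, and $D$ can fall by $\eta^2s/L$ at most $2L/\eta^2$ times.

For the first assertion, suppose that no successor achieves the stated decrease. We show that $\|\beta^*-a\|\le\sqrt s/2$ when $\varepsilon$, and then $\eta$, are small enough.

Constants in $O(\cdot)$ depend only on (A3), and those in $O_\varepsilon(\cdot)$ may also depend on $\varepsilon$. A term is $o(1)$ if it tends to zero as $\eta\to0$ with $\varepsilon$ fixed, uniformly in all other quantities, including $s\ge1/\eta$. We write $\mathcal E$ for any term of the form $O(\sqrt\varepsilon)s+o(s)$.

**Step 1: a calibrated error vector.** From $D\le2s$ we obtain
$$|I_1\cup I_2|\le s+2s/\varepsilon^2,\qquad|I_2\setminus S|\le2\varepsilon^2s,\qquad\|\beta^*_{I_0}\|_1\le(\varepsilon+\sqrt2)s\le2s.$$
In particular, by Lemma 6.1, the restriction of $M^\circ$ to $I_1$ has operator norm $O_\varepsilon(1)$.

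Let $z$ solve (2.2) for the smallest grid value $\rho\ge\|\beta^*_{I_0}\|_1$. Then $\beta^*$ is feasible, so $\|\beta^*-z\|^2\le\|\beta^*-a\|^2-\|z-a\|^2$. Also, a step of length $\zeta$ along $\pm\phi$ lowers $D$ by at least $\zeta^2$ if the corresponding error has inner product at least $\zeta$ with $\pm\phi$. Clipping $w$ can only lower $D$ further. Our supposition therefore gives
$$\|z-a\|\le\eta\sqrt s,\qquad\|\Pi_V(\beta^*-a)\|\le\eta\sqrt s,\qquad\|\Pi_V(1_S-w)\|\le\eta\sqrt s, \tag{6.1}$$
where $\Pi_V$ is the orthogonal projection onto $V$.

For a cell $Q$, let $b_Q$ be the average of $\beta^*$ over $Q$, and let $\pi_Q=|Q\cap S|/|Q|$. The space $V$ contains the cell indicators, and $a$ and $w$ vary by at most $\eta$ within a cell. Hence (6.1) yields
$$\sum_Q\sum_{j\in Q}\big\{(b_Q-a_j)^2+(\pi_Q-w_j)^2\big\}=o(s). \tag{6.2}$$
On $I_0$, put $z_j^\circ=z_j1\{|z_j|\le2\varepsilon\}$. By (6.1), $z^\circ$ and $z_{I_0}$ differ in at most $\eta^2s/\varepsilon^2$ places, and by at most $2\eta\sqrt s$ in norm. Define
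$$h_j=\begin{cases}\beta_j^*-z_j^\circ,&j\in I_0,\\ \beta_j^*-b_Q,&j\in Q\subset I_1,\\ \beta_j^*-a_j,&j\in I_2.\end{cases}$$
Then $h-(\beta^*-z)$ has $O_\varepsilon(s)$ nonzero entries and norm $o(\sqrt s)$. It follows that
$$\|h-(\beta^*-a)\|=o(\sqrt s),\qquad\|h\|\le2\sqrt s,\qquad\|h\|_1=O_\varepsilon(s). \tag{6.3}$$

The constraint in (2.2) gives $\|X^TX(\beta^*-z)\|_{[s]}\le2\eta\sqrt s$. With Lemma 6.1, this implies $\|X^TXh\|_{[s]}=o(\sqrt s)$. Splitting a vector $v$ into blocks of size $s$, in decreasing order of magnitude, shows that $|v^Tx|\le(\|v\|+\|v\|_1/\sqrt s)\|x\|_{[s]}$. Therefore
$$v^TM^\circ h=\sum_j(1-M_{jj})v_jh_j+o(s)\quad\text{if }\|v\|=O_\varepsilon(\sqrt s)\text{ and }\|v\|_1=O_\varepsilon(s). \tag{6.4}$$

We need some bounds on $I_0$. Put $H=\|h_{I_0\cap S}\|$, $n_0=|I_0\cap S|$ and $Z=\|z^\circ_{I_0\setminus S}\|_1$. By the choice of $\rho$,
$$Z\le\|h_{I_0\cap S}\|_1+\eta s\le\sqrt{n_0}\,H+\eta s.$$
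With $\mu_0=H/\sqrt{n_0+\varepsilon s}+\sqrt\varepsilon$, we obtain
$$Z/\mu_0\le n_0+\mathcal E,\qquad\mu_0Z\le H^2+\mathcal E,\qquad\|h_{I_0\setminus S}\|^2\le2\varepsilon Z=\mathcal E. \tag{6.5}$$

**Step 2: a Gaussian substitute for the support indicator.** Call a cell *active* if $0<\pi_Q<1/t$. For such a cell, write $\theta_Q=\theta(\pi_Q)$, $\omega_Q=\omega(\pi_Q)$ and $\mu_Q=b_Q/\pi_Q$. Thus $\mu_Q$ is the average of $\beta^*$ over $Q\cap S$. For $j$ in an active cell $Q$, set
$$\chi_j=\omega_Q\mu_Q\{1_S(j)-\pi_Q\},\qquad\sigma_j=\omega_Q|\mu_Q|\sqrt{\pi_Q(1-\pi_Q)},$$
and set both to zero elsewhere. We claim that there is a centered Gaussian vector $g$, with standard deviations $\sigma_j$, such that
$$E\,g^TM^\circ g\ge\chi^TM^\circ\chi-o(s),\qquad\sum_{i,j:\ \sigma_i\sigma_j>0}|\operatorname{corr}(g_i,g_j)|=o(s^2). \tag{6.6}$$

Put $\tilde\chi=q\circ(1_S-w)$ on $I_1$. Both $\psi(\pi)$ and $\psi(\pi)\sqrt{\pi(1-\pi)}$ are Lipschitz, and $|a_j|\le1/\varepsilon$ on $I_1$. So (6.2) gives
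$$\|\chi-\tilde\chi\|^2+\|\sigma-\tilde\sigma\|^2=o(s). \tag{6.7}$$
At $\operatorname{diag}(\tilde\sigma_j^2)$, the objective (2.3) is at least $-O_\varepsilon(1/\eta)\ge-O_\varepsilon(s)$. Moreover,
$$\langle M^\circ,\Gamma\rangle\le O_\varepsilon(\operatorname{tr}\Gamma)\le O_\varepsilon(s+\sqrt s\,\|d\|).$$
Comparing the two values of the objective gives
$$\|d\|^2=O_\varepsilon(\eta s),\qquad\operatorname{tr}\Gamma=O_\varepsilon(s),\qquad\|\Gamma\|_F^2=O_\varepsilon(\eta s^2). \tag{6.8}$$

First-order optimality of $\Gamma$, in the direction $\tilde\chi\tilde\chi^T-\Gamma$, yields
$$\tilde\chi^TM^\circ\tilde\chi-\langle M^\circ,\Gamma\rangle\le\frac1\eta\sum_jd_j(\tilde\chi_j^2-\tilde\sigma_j^2)+\frac{\tilde\chi^T\Gamma\tilde\chi}{\eta s}, \tag{6.9}$$
after dropping the nonpositive terms $-\|d\|^2/\eta$ and $-\|\Gamma\|_F^2/(\eta s)$. Note that
$$\tilde\chi_j^2-\tilde\sigma_j^2=q_j^2(1-2w_j)\{1_S(j)-w_j\}.$$
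By the definition of $V$ and (6.1), the first term on the right of (6.9) is $O_\varepsilon(\sqrt s\|d\|)=o(s)$.

For the second term, each leading unit eigenvector $\xi$ satisfies
$$|\xi^T\tilde\chi|=|(q\circ\xi)^T(1_S-w)|=O_\varepsilon(\eta\sqrt s).$$
All other eigenvalues are at most $\eta^3\operatorname{tr}\Gamma$. Hence $\tilde\chi^T\Gamma\tilde\chi=O_\varepsilon(\eta^2s^2)$, and the second term is also $o(s)$.

Let $\tilde g\sim N(0,\Gamma+\eta^{1/4}I)$ on $I_1$. Rescale its $j$th coordinate to have standard deviation $\sigma_j$, and call the result $g$. Since $M^\circ$ has zero diagonal, $E\,\tilde g^TM^\circ\tilde g=\langle M^\circ,\Gamma\rangle$. By (6.7), (6.8) and the inequality $(\sqrt x-\sqrt{x'})^2\le|x-x'|$, we have $E\|g-\tilde g\|^2=o(s)$. Together with (6.7) and (6.9), this proves the first part of (6.6). The sum in the second part is at most
$$|I_1|+\eta^{-1/4}|I_1|\,\|\Gamma\|_F=o(s^2).$$

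**Step 3: three test vectors.** Let $\varsigma$ be the mean absolute value of a standard normal variable, so that $\varsigma^{-2}<8/5$. Put
$$u_j=g_j\quad(j\in S),\qquad u_j=\varsigma^{-1}\sigma_j\operatorname{sign}(g_j)\quad(j\notin S).$$
Gaussian regression gives $E\,g_iu_j=E\,g_ig_j$ for all $i,j$. Thus $u-g$ is uncorrelated with $g$, and $E(u_j-g_j)^2\le3\sigma_j^2/5$.

Define $f_j=(1-\theta_Q)b_Q$ on active cells, $f_j=\{1-\theta(0)\}z_j^\circ$ on $I_0\setminus S$, and $f_j=0$ elsewhere. Consider
$$v^1=h+f+u,\qquad v^2=f+u-g,\qquad v^3=\chi-ch.$$
Write $\mathcal Q(v)=E\,v^TM^\circ v$. Since $\mathcal Q(u)=\mathcal Q(g)+\mathcal Q(u-g)$,
$$\mathcal Q(v^1)-\mathcal Q(v^2)-\mathcal Q(v^3)=\{(1-c^2)h+2c\chi+2f\}^TM^\circ h+\mathcal Q(g)-\mathcal Q(\chi).$$
By (6.4) and (6.6),
$$\mathcal Q(v^1)-\mathcal Q(v^2)-\mathcal Q(v^3)\ge\sum_j(1-M_{jj})G_j-o(s), \tag{6.10}$$
where $G_j=(1-c^2)h_j^2+2c\chi_jh_j+2f_jh_j$.

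**Step 4: sparsification.** For an active cell, put $p_Q=\tau\pi_Q/(1-\pi_Q)$. We apply Lemma 6.2 to $v^1,v^2,v^3$, conditionally on $g$, with the following probabilities.

| Coordinates | $P_j^1$ | $P_j^2$ | $P_j^3$ |
|---|---|---|---|
| $Q\cap S$, $Q$ active | $1$ | $t\pi_Q$ | $1$ |
| $Q\setminus S$, $Q$ active | $p_Q\{1-u_j/(\theta_Qb_Q)\}$ | $t\pi_Q$ | $p_Q$ |
| $I_0\setminus S$ | $\tau\lvert z_j^\circ\rvert/\mu_0$ | $t\lvert z_j^\circ\rvert/\mu_0$ | $\tau\lvert z_j^\circ\rvert/\mu_0$ |
| Cells with $\pi_Q=0$ | $0$ | $0$ | $0$ |
| All others | $1$ | $0$ | $1$ |

In the second row, $v_j^1=-\theta_Qb_Q+u_j$, and the ratio is read as zero when $b_Q=0$. Condition (3.2) gives
$$|u_j|\le\theta_Q|b_Q|\min(1,1/p_Q-1).$$
So $P_j^1\in[0,1]$, and
$$E\{(v_j^1)^2/P_j^1\}=\theta_Q^2b_Q^2/p_Q. \tag{6.11}$$
This identity is the source of the gain: off $S$, the perturbation $u$ adds nothing to the cost of sparsification. The entries in the third row are at most $2t\sqrt\varepsilon\le1$. In every row, $v_j^i=0$ whenever $P_j^i=0$.

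Each cell contributes at most $t|Q\cap S|$ to $E\|P^i\|_1$. By (6.5), the set $I_0$ contributes at most $tn_0+\mathcal E$. The set $I_2$ contributes at most $|I_2\cap S|+2\varepsilon^2s$. Hence
$$E\|P^i\|_1\le ts+\mathcal E.$$
Only $P^1$ is random. Its sum fluctuates by a combination of the variables $\operatorname{sign}(g_j)$ with coefficients at most $1$ in absolute value. The arcsine law for Gaussian signs gives $|E\operatorname{sign}(g_i)\operatorname{sign}(g_j)|\le|\operatorname{corr}(g_i,g_j)|$. By (6.6), the variance of this sum is $o(s^2)$. In all three applications, the quantity $\Delta$ therefore has $L^2$ norm $O(\sqrt\varepsilon)+o(1)$.

Put $W_j^i=E\{(v_j^i)^2/P_j^i\}$. The exact values in Step 5, with (6.3) and (6.5), show that $\sum_jW_j^i=O(s)$. Each variable $(v_j^1)^2/P_j^1$ is either the square of a Gaussian variable or at most twice its mean. So the sum of these variables has $L^2$ norm $O(s)$. By Cauchy–Schwarz, the terms involving $\Delta$ contribute $\mathcal E$.

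We use the upper bound of Lemma 6.2 for $v^1$ and the lower bound for $v^2$ and $v^3$. Combining these with (6.10) gives
$$\sum_jR_j\le\mathcal E,\qquad R_j:=(1-M_{jj})G_j-(\gamma-m_j)W_j^1-m_j(W_j^2+W_j^3). \tag{6.12}$$

**Step 5: adding the contributions.** By (A3) and compactness, there is $c_0>0$ such that $F_0$, $F_1$ and $1-c^2-\gamma$ are all at least $c_0$.

*Coordinates in the last two rows.* Here $G_j=(1-c^2)h_j^2$, $W_j^1=h_j^2$, $W_j^2=0$ and $W_j^3=c^2h_j^2$. All of these vanish on a cell with $\pi_Q=0$. Since $M_{jj}\le m_j$,
$$R_j\ge(1-c^2-\gamma)h_j^2. \tag{6.13}$$

*Active cells.* On an active cell $Q$, write $h=\mu_Q(1_S-\pi_Q)+h'$. The vector $h'$ is supported on $Q\cap S$ and sums to zero. Put $A=|Q\cap S|\mu_Q^2$, so that $\|h_Q\|^2=A(1-\pi_Q)+\|h'\|^2$. The vector $f$ is constant on $Q$, so $\sum_{j\in Q}f_jh_j=0$. Using (6.11) and $|Q\setminus S|=|Q\cap S|(1-\pi_Q)/\pi_Q$, we find
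$$\begin{aligned}
\sum_{j\in Q}G_j&=AN+(1-c^2)\|h'\|^2, &\qquad \sum_{j\in Q}W_j^1&=AW_1+\|h'\|^2,\\
\sum_{j\in Q}W_j^2&\le AW_2, & \sum_{j\in Q}W_j^3&=AW_3+c^2\|h'\|^2,
\end{aligned}$$
where the functions in (A3) are evaluated at $\pi_Q$.

Replace $M_{jj}$ by its minimum over $Q$, and let $m\in[0,\gamma]$ be $\lambda$ times that minimum. This changes $\sum_{j\in Q}R_j$ by $O(\eta)\|h_Q\|^2$. Since $\sum_{j\in Q}G_j\ge0$ and $\lambda\ge1$,
$$\begin{aligned}\sum_{j\in Q}R_j&\ge A\Big\{\Big(1-\frac m\gamma\Big)F_0+\frac m\gamma F_1\Big\}+(1-c^2-\gamma)\|h'\|^2-O(\eta)\|h_Q\|^2\\&\ge\{c_0-O(\eta)\}\|h_Q\|^2.\end{aligned}$$

*The set $I_0$.* Write $\theta=\theta(0)$. For $j\in I_0\setminus S$, we have $G_j=O(h_j^2)$ and
$$(W_j^1,W_j^2,W_j^3)=\mu_0|z_j^\circ|\Big(\frac{\theta^2}\tau,\ \frac{(1-\theta)^2}t,\ \frac{c^2}\tau\Big).$$
Use (6.13) on $I_0\cap S$, together with (6.5), to obtain
$$\begin{aligned}\sum_{j\in I_0}R_j&\ge\Big[1-c^2-\gamma-\gamma\max\Big\{\frac{\theta^2}\tau,\ \frac{(1-\theta)^2}t+\frac{c^2}\tau\Big\}\Big]H^2-\mathcal E\\&=\min\{F_0(0),F_1(0)\}H^2-\mathcal E\ \ge\ c_0\|h_{I_0}\|^2-\mathcal E.\end{aligned}$$

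Adding these bounds and using (6.12) gives $c_0\|h\|^2\le\mathcal E$. By (6.3),
$$\|\beta^*-a\|^2\le O(\sqrt\varepsilon)s+o(s).$$
This is at most $s/4$ for small $\varepsilon$ and then small $\eta$, which is the desired contradiction. ∎

### Proof of Theorem 3.2

By (2.1) and Lemma 6.1, every $2s$-sparse $v$ satisfies
$$\kappa\|v\|^2\le\|Xv\|^2\le4\|v\|^2,\qquad|e^TXv|\le\sqrt2\,\nu\|v\|.$$
Let $\beta'$ and $\beta''$ be $s$-sparse, with $\|y-X\beta'\|\le\|y-X\beta''\|$. Write $x'$ and $x''$ for their distances to $\beta^*$. Expanding the squares gives $\kappa x'^2\le4x''^2+3\nu(x'+x'')$, and hence
$$x'\le(5/\kappa)(x''+\nu). \tag{6.14}$$
Taking $\beta''=\beta^*$ proves (3.3) for exhaustive search. From now on, let $s\ge1/\eta$.

Suppose that $\|\hat\beta^{(i)}-\beta^*\|\le r_i$ and $\nu\le\eta2^{-\ell}r_i$. Applying Lemma 3.1 at each of the $\ell$ levels gives a candidate within $2^{-\ell}r_i$ of $\beta^*$. Keeping its $s$ largest entries at most doubles this distance, and refitting does not increase the residual. By (6.14),
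$$\|\hat\beta^{(i+1)}-\beta^*\|\le(5/\kappa)(2^{1-\ell}r_i+\nu)\le r_i/2.$$

To start the induction, note that $\kappa\|\beta^*\|\le\|X^Ty\|_{[s]}+\nu$. So either $\|\beta^*\|\le r_0$, or $\|\beta^*\|\le2\nu/\kappa$. In the second case, $\hat\beta^{(0)}=0$ is already within $2\nu/\kappa$ of $\beta^*$. In the first, the induction continues until $i=J$ or $r_i<2^\ell\nu/\eta$. In both cases some iterate has error at most $\max(2^{-J}r_0,\,2^\ell\nu/\eta)$.

The residuals of the iterates never increase, so (6.14) transfers this bound to $\hat\beta$. Since $r_0\le2(2\|\beta^*\|+\nu)/\kappa$ and $2^\ell\le80/\kappa$, we obtain (3.3).

If the error is less than $d_*$, the support of $\hat\beta$ contains $S$. As $\hat\beta$ is a least squares fit on at most $s$ linearly independent columns, part 2 follows.

Finally, each list has bounded size and requires a bounded number of convex programs. Each value of $i$ therefore requires $O(1)^\ell=\kappa^{-O(1)}$ programs, up to a constant factor. Exhaustive search takes $p^{O(1/\eta)}$ least squares fits. ∎

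### Proof of Corollaries 3.3 and 3.4

For Corollary 3.3, take $k=2s$ and $\delta=0.72$. Then $\gamma_k=36/43$ and $\kappa=7/43$, and Lemma 4.1 applies with the pair $(2,36/43)$.

For Corollary 3.4, take $\delta=k/(4s-k)-\alpha$. Then $\gamma_k\le k/(2s)-\alpha/2$, so $\kappa\ge\alpha/2$. Use the pair $(3/2,3/4)$ in (A1) and (A3). We have $\lambda=3s/(2k)$, and thus $\lambda\gamma_k\le3/4$.

The converse is the example of Cai and Zhang (2014). Take $p=2s$, $\delta=k/(4s-k)$ and
$$X=\sqrt{1+\delta}\,\{I-\mathbf 1\mathbf 1^T/(2s)\}.$$
Then $\delta_k=\delta$. The null vector $\mathbf 1$ is a difference of two $s$-sparse vectors, which have the same measurements. ∎

### Proof of Corollary 3.5

Let $\delta_1=\sqrt{1-1/t}$ and $\gamma=2\delta_1/(1+\delta_1)$. Put $x=(1-\pi)/\delta_1$ and $\theta=1/(1+x)$. With $c=\omega=0$, substitution in (3.1) gives
$$F_0=\delta_1x\,\frac{(1-x)^2}{(1+x)^2},\qquad F_1=\delta_1(1-\delta_1)x\Big\{\frac1{1+\delta_1}-\frac{2x}{(1+x)^2}\Big\}>0.$$
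Thus $F_0$ vanishes only at $\pi=1-\delta_1$, which is interior to $[0,1/t]$.

Choose a Lipschitz function $\varphi:[0,1/t]\to[0,1]$ that equals $1$ near this point and $0$ near the endpoints. Set $\omega=c\varphi$. This changes $F_1$ by $O(c^2)$, and changes $F_0$ by
$$c^2(1-\pi)(2\varphi-1-\gamma\pi\varphi^2).$$
The last expression is positive wherever $\varphi=1$. Elsewhere, the original $F_0$ is bounded away from zero. Hence (3.1) and (3.2) hold for small $c>0$, and by compactness they persist when $\gamma$ is slightly increased.

Since $t>4/3$, the original $\gamma$ is strictly less than $\min(1,t/2)$. So (A2) also holds after a slight increase. Take $\delta_*(t)=\gamma/(2-\gamma)$ for the increased value. ∎

### Proof of Theorem 5.1

Let $Y$ be the $n\times p$ matrix of observations, and draw an independent $g\sim N(0,I_n)$. With $c_1^2=2/(3-1/\sqrt2)<1$, put
$$X=\frac{c_1}{\sqrt n}\Big(Y+\frac{g\mathbf 1^T}{\sqrt{2s}}\Big),\qquad y=\frac{c_1g}{\sqrt{2n}}.$$
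Then $y=Xv+e$ with $e=-c_1Yv/\sqrt n$. With probability $1-O(\exp(-c'n))$, we have $\|e\|\le2\sqrt{1-\vartheta}$. Choose $\vartheta$ so that $2C\sqrt{1-\vartheta}\le1/4$.

The rows of $\sqrt nX/c_1$ are independent centered Gaussian vectors with covariance
$$\Omega=I-\vartheta vv^T+\mathbf 1\mathbf 1^T/(2s).$$
Restrict $\Omega$ to a set $U$ of size $2s$, and put $x=|U\cap S|/s$. The largest eigenvalue is at most $2$. The smallest is at least its value at $\vartheta=1$, namely
$$1+\tfrac12\big\{1-x-\sqrt{1+2x-x^2}\big\}\ge1-1/\sqrt2.$$
So $c_1^2\Omega$ has restricted eigenvalues within $(7+4\sqrt2)/17$ of $1$.

For each fixed $\alpha>0$, an $n$-row standard Gaussian matrix divided by $\sqrt n$ preserves squared norms on a given $2s$-dimensional subspace to within a factor $1\pm\alpha$. The failure probability is at most $2C_\alpha^{2s}\exp(-c_\alpha n)$ [Baraniuk et al. (2008), Lemma 5.1]. Apply this to the subspaces $\Omega^{1/2}\mathbb R^U$ and take a union bound over $U$. For small $\alpha$ and large $C'$, we get $\delta_{2s}\le\delta$ with the stated probability. The assumed method then returns a point within $1/4$ of $v$. ∎
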